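\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Fra\"{\i}ss\'{e} limits from dense coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lupini's theorem on Fra\"{\i}ss\'{e} classes generated
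by injective objects, which underlies his treatment of the Gurarij space, the
Poulsen simplex, and their noncommutative analogs. The limit is written down
directly as a limit of finite products with dense coordinate maps. The proof
uses no amalgamation and a single iteration. Changing the first factor of the
products yields universal operators in the sense of Rota.
\end{abstract}

\maketitle

\section{Introduction}

Fra\"{\i}ss\'{e} theory recovers a homogeneous structure from the class of its
finitely generated substructures. Its metric versions, due among others to Ben
Yaacov \cite{BY} and Kubi\'{s} \cite{Ku}, apply to several classical objects of
functional analysis. The best known are the Gurarij space \cite{Gu}, whose
uniqueness was proved by Lusky \cite{Lus}, and the space of continuous affine
functions on the Poulsen simplex \cite{LOS}.

Lupini \cite{Lu} showed that these examples have a common source, namely a good
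supply of finitely generated injective objects. The main general theorem of his
paper \cite[Theorem 2.8]{Lu} concerns a class $\cA$ of metric structures and a
countable family $\cI\subset\cA$ of such objects. It says that $\cA$ has
\emph{enough injectives} from $\cI$ exactly when its finitely generated members
form a Fra\"{\i}ss\'{e} class whose limit is \emph{stably homogeneous}, is an
inductive limit of members of $\cI$, and retracts onto each of them. The precise
statement is Theorem \ref{main} below.

The proof in \cite{Lu} constructs approximate pushouts, shows that the class is
separable, and builds a sequence solving a dense family of amalgamation
problems. An approximate back-and-forth then gives homogeneity and uniqueness,
and a further, one-sided, iteration gives universality. Exact operator spaces
and systems require an additional stratification of the class. Amalgamation
followed by back-and-forth is also the route taken in \cite{BY,Ku,BLLM}, and in
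the short proof of Kubi\'{s} and Solecki \cite{KS} that the Gurarij space is
unique.

The aim of this paper is to give a more direct proof. We let $M$ be the limit of
a sequence
\[
A_{n+1}=A_n\times B_n,\qquad x\mapsto(x,g_n(x)),
\]
with $A_n,B_n\in\cI$, and ask only that the coordinate maps $M\to B_n$ be dense
among the morphisms from $M$ into members of $\cI$. To map a structure $X$ into
$M$ close to a given partial map, take an almost isometric $\psi\colon X\to B$.
Find a late coordinate that nearly agrees with $\psi$, use $\psi$ as that
coordinate, and fill in the earlier ones by injectivity. Iterating this step
gives embeddings, and a generic embedding turns out to be surjective.
Amalgamation and separability of the class are then corollaries. Only finite
products occur, so the noncommutative examples need no separate treatment. The
same argument, with an arbitrary first factor $A_0$, gives the retracts of $M$
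and the universal morphisms of \cite[Sections 3--5]{Lu}.

Several ingredients have predecessors. For Banach spaces and $B_n=\mathbb{R}$,
the functionals $g_n$ form a representing matrix in the sense of Lazar and
Lindenstrauss \cite{LL}. Density conditions on such matrices, for the Gurarij
space and the Poulsen simplex, go back to \cite{LL,LOS}. Graph embeddings into
products are used for amalgamation in \cite[Lemma 2.9]{Lu}. Our iteration is of
the kind used for universality in \cite{KS}. Replacing a back-and-forth by Baire
category is a familiar device, for instance in ergodic theory \cite{BKS}. Our
contribution is to see that density of the coordinates can replace amalgamation
altogether in Lupini's general setting.

Section \ref{S:main} contains the theorem and its proof. The substantial
implication, from enough injectives to the limit, is proved under a subset of
the consequences of Lupini's hypotheses. For the easy converse, two points in
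his formulation have to be made precise; see Subsection \ref{S:statement} and
Remark \ref{counter}. Section \ref{S:universal} treats retracts and universal
morphisms, and Section \ref{S:examples} the examples.

\section{Classes with enough injectives}\label{S:main}

\subsection{Structures and morphisms}

We use the terminology of \cite[\S 2.1]{Lu}. Structures are complete metric
structures in a fixed countable language. A map $f\colon X\to Y$ is a
\emph{morphism} if $\sigma(f(\bar a))\le\sigma(\bar a)$ for all atomic formulas
$\sigma$ and tuples $\bar a$. We put
\[
I(f)=\sup_{\sigma,\bar a}\bigl(\sigma(\bar a)-\sigma(f(\bar a))\bigr),
\qquad d(f,g)=\sup_{x}d(f(x),g(x)),
\]
and call $f$ an \emph{embedding} if $I(f)=0$. Morphisms are $1$-Lipschitz, and
$I(f)\le I(gf)$ for composable morphisms. In particular a morphism with a left
inverse is an embedding. For separable $X$ and $Y$, the set $\Hom(X,Y)$ of
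morphisms is a Polish space under pointwise convergence, and the set
$\Emb(X,Y)$ of embeddings is closed in it.

The substructure $\gen{\bar a}$ generated by a finite tuple is separable and
grows with $\bar a$, and a morphism $f$ maps it into $\gen{f(\bar a)}$. Two
structures are at \emph{Gromov--Hausdorff distance} less than $\eps$ if there
are morphisms $\gamma,\kappa$ between them, in opposite directions, with
$I(\gamma)$, $I(\kappa)$, $d(\kappa\gamma,\id)$ and $d(\gamma\kappa,\id)$ all
less than $\eps$.

\subsection{The theorem}\label{S:statement}

From now on all structures belong to a class $\cA$, and $\cC$ is the class of
its finitely generated members. A structure $B$ is \emph{injective} if morphisms
into $B$ extend along embeddings. We assume the following.
\begin{itemize}
\item[(A1)] $\cA$ is closed under substructures and under limits of inductive
sequences of embeddings. It has binary products, in which the value of an atomic
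formula is the maximum of its values in the two factors.
\item[(A2)] A pointwise convergent sequence of morphisms $E\to Y$, with
$E\in\cC$, converges uniformly.
\item[(A3)] $\cI\subset\cC$ is a nonempty countable family of injective
structures, closed under binary products, and $\Hom(A,B)\neq\emptyset$ for
$A,B\in\cI$.
\end{itemize}
Conditions (A1) and (A3) are among the assumptions of \cite[\S\S 2.2--2.3]{Lu},
where the last clause is implicit in the embedding of $X$ into $X\times Y$.
Condition (A2) is evident in the examples. We derive it from Lupini's hypothesis
on basic tuples in Subsection \ref{S:basic}.

Fix a strictly increasing function $\varpi\colon[0,\infty)\to[0,\infty)$ with
$\varpi(0)=0$ that is continuous at $0$.

\begin{definition}
The class $\cA$ has \emph{enough injectives} from $\cI$ with modulus $\varpi$ if:
\begin{itemize}
\item[(E1)] each $E\in\cC$ is a Gromov--Hausdorff limit of finitely generated
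substructures of members of $\cI$;
\item[(E2)] for $E\in\cC$, separable $X$, $B\in\cI$, and morphisms
$\phi\colon E\to X$ and $f\colon E\to B$ with $I(\phi)\le\delta$, there is a
morphism $h\colon X\to B$ with $d(h\phi,f)\le\varpi(\delta)$.
\end{itemize}
A structure $M$ is \emph{stably homogeneous} with modulus $\varpi$ if, for
$E\in\cC$ and morphisms $\phi,f\colon E\to M$ with $I(\phi),I(f)<\delta$, there
is $\alpha\in\Aut(M)$ with $d(\alpha\phi,f)<\varpi(\delta)$.
\end{definition}

Let $\cC_n$ be the class of members of $\cC$ marked by a generating $n$-tuple.
Let $d_{\cC}(\bar a,\bar b)$ be the infimum of the distances between the images
of $\bar a$ and $\bar b$ under embeddings of $\gen{\bar a}$ and $\gen{\bar b}$
into a common member of $\cC$. Following \cite{BY}, $\cC$ is a
\emph{Fra\"{\i}ss\'{e} class} if it is hereditary, has the joint embedding and
near amalgamation properties, and each $(\cC_n,d_{\cC})$ is separable and
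complete. (The continuity requirement of \cite{BY} is automatic here, since the
symbols have prescribed moduli of continuity.) A \emph{limit} of $\cC$ is a
separable structure $N$ with age $\cC$ that is approximately ultrahomogeneous:
every embedding of a finitely generated substructure of $N$ into $N$ is a
pointwise limit of restrictions of automorphisms.

Two more hypotheses are used for the converse implication only.
\begin{itemize}
\item[(B1)] $\Hom(E,F)$ is totally bounded for $d$ whenever $E,F\in\cC$.
\item[(B2)] If morphisms $f_k\colon\gen{\bar a}\to Y$ converge to an inclusion
$\gen{\bar a}\subset Y$, then $\gen{f_k(\bar a)}\to\gen{\bar a}$ in the
Gromov--Hausdorff distance.
\end{itemize}
Here (B1) is condition (7) of \cite[\S 2.2]{Lu}. Condition (B2) is the small
perturbation property in the form on which \cite{Lu} relies to pass from close
generators to Gromov--Hausdorff close structures, as at the end of
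\cite[\S 2.5]{Lu}. We state it explicitly because the wording in
\cite[\S 2.2]{Lu} only provides a map into the ambient structure.

\begin{theorem}[Lupini]\label{main}
Assume \textup{(A1)--(A3)}, and consider the following statements.
\begin{enumerate}
\item $\cC$ is a Fra\"{\i}ss\'{e} class. Its limit $M$ is the limit of an
inductive sequence of members of $\cI$ and embeddings, every member of $\cI$ is
isomorphic to a retract of $M$, and $M$ is stably homogeneous with modulus
$\varpi$.
\item $\cA$ has enough injectives from $\cI$ with modulus $\varpi$.
\end{enumerate}
Then \textup{(2)} implies \textup{(1)}; moreover the limit is unique, and every
separable structure in $\cA$ embeds into it. Under \textup{(B1)} and
\textup{(B2)}, statement \textup{(1)} implies \textup{(2)} with modulus
$\varpi(\delta+)=\inf_{t>\delta}\varpi(t)$. The two statements are then
equivalent whenever $\varpi$ is right continuous.
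\end{theorem}

In Subsections \ref{S:construction}--\ref{S:class} we assume (2). We use (E1)
only through the following consequence, obtained by extending an almost
isometric map by injectivity.
\begin{itemize}
\item[(E1$'$)] If $E\subset X$ with $E\in\cC$, and $\delta>0$, then there are
$B\in\cI$ and a morphism $\psi\colon X\to B$ with $I(\psi|_E)\le\delta$.
\end{itemize}

\subsection{The limit: construction}\label{S:construction}

A \emph{tower} consists of structures $A_0,B_0,B_1,\ldots\in\cI$ and morphisms
$g_n\colon A_n\to B_n$, where $A_{n+1}=A_n\times B_n$. The maps
$(\id,g_n)\colon A_n\to A_{n+1}$ are embeddings. Let $M$ be the inductive limit,
and regard each $A_n$ as a substructure of $M$. The projections $A_m\to A_n$,
for $m\ge n$, are compatible with these embeddings. They therefore define
retractions $r_n\colon M\to A_n$, and $r_n\to\id_M$ pointwise. Write
\[
r_{n+1}=(r_n,p_n),\qquad p_n\colon M\to B_n .
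\]
We call the $p_n$ the \emph{coordinates} of $M$. Note that $p_n|_{A_n}=g_n$.

\begin{definition}
A tower is \emph{dense} if every morphism $u\colon M\to B$ with $B\in\cI$ is the
pointwise limit of a subsequence $(p_{n_k})$ with $B_{n_k}=B$.
\end{definition}

\begin{lemma}\label{tower}
There is a dense tower.
\end{lemma}

\begin{proof}
Choose $A_0\in\cI$ and a sequence $(m_n,B_n,i_n)$ that lists each element of
$\mathbb{N}\times\cI\times\mathbb{N}$ infinitely often, with $m_n\le n$. This
determines the products $A_n$. For $m\in\mathbb{N}$ and $B\in\cI$ fix a dense
sequence $(u_{m,B,i})_i$ in $\Hom(A_m,B)$. Let $g_n$ be the projection
$A_n\to A_{m_n}$ followed by $u_{m_n,B_n,i_n}$, so that $p_n=u_{m_n,B_n,i_n}$ on
$A_{m_n}$. Then every $u\colon M\to B$ is approximated, on any finite subset of
$\bigcup_mA_m$, by coordinates of arbitrarily large index. This suffices, since
the union is dense and all the maps are $1$-Lipschitz.
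\end{proof}

Let $M$ be the limit of any dense tower. Every $B\in\cI$ occurs as some $B_n$,
because $\Hom(M,B)\ne\emptyset$. For any morphism $k\colon B\to A_n$, the map
$(k,\id)\colon B\to A_{n+1}\subset M$ has the left inverse $p_n$. Thus $B$ is
isomorphic to a retract of $M$.

\subsection{The limit: universality}

The next lemma is the key step of the proof.

\begin{lemma}\label{step}
Let $E\in\cC$, let $X$ be separable, and let $\phi\colon E\to X$ and
$f\colon E\to M$ be morphisms with $I(\phi),I(f)\le\delta$. Let
$c>\varpi(\delta)$. For every morphism $\psi\colon X\to B$ with $B\in\cI$ there
is a morphism $\theta\colon X\to M$ such that $d(\theta\phi,f)<c$ and
$p_n\theta=\psi$ for some $n$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $\varpi(\delta)+2\eps<c$. By (E2), applied along $f$, there is
$u\colon M\to B$ with $d(uf,\psi\phi)\le\varpi(\delta)$. By density and (A2)
there is $n\ge1$ with
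\[
B_n=B,\qquad d(p_nf,uf)<\eps,\qquad d(r_{n+1}f,f)<\eps .
\]
By (E2), applied along $\phi$, there is $h\colon X\to A_n$ with
$d(h\phi,r_nf)\le\varpi(\delta)$. Put
\[
\theta=(h,\psi)\colon X\to A_n\times B_n\subset M .
\]
Then $p_n\theta=\psi$. Comparing $\theta\phi$ with $r_{n+1}f=(r_nf,p_nf)$ in each
factor gives $d(\theta\phi,r_{n+1}f)\le\varpi(\delta)+\eps$, and hence
$d(\theta\phi,f)<c$.
\end{proof}

\begin{proposition}\label{extend}
For $E,X,\phi,f,\delta,c$ as in Lemma \ref{step}, there is an embedding
$\theta\colon X\to M$ with $d(\theta\phi,f)<c$.
\end{proposition}

\begin{proof}
Choose $c_0>\varpi(\delta)$ and positive $\delta_k\to0$ with
$c_0+2\sum_{k\ge1}\varpi(\delta_k)<c$. Choose finitely generated substructures
$E_1\subset E_2\subset\cdots$ of $X$ with dense union and $\phi(E)\subset E_1$.
By (E1$'$) there are morphisms $\psi_k$ from $X$ into members of $\cI$ with
$I(\psi_k|_{E_k})\le\delta_k$.

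Lemma \ref{step} gives $\theta_1\colon X\to M$, through which $\psi_1$ factors,
with $d(\theta_1\phi,f)<c_0$. Suppose that $\psi_k$ factors through
$\theta_k\colon X\to M$. Then $I(\theta_k|_{E_k})\le\delta_k$, so the lemma
applies to the inclusion $E_k\subset X$ and to $\theta_k|_{E_k}$. It gives
$\theta_{k+1}$, through which $\psi_{k+1}$ factors, with
\[
d(\theta_{k+1}|_{E_k},\theta_k|_{E_k})<2\varpi(\delta_k).
\]
The $\theta_k$ converge on each $E_m$, hence pointwise on $X$, to a morphism
$\theta$ with $d(\theta\phi,f)<c$. Since $I(\theta_k|_{E_m})\le\delta_k$ for
$k\ge m$, the map $\theta$ preserves atomic formulas on each $E_m$. By
continuity it is an embedding.
\end{proof}

\begin{corollary}\label{universal}
Every separable $X$ embeds into $M$.
\end{corollary}

\begin{proof}
Take any finitely generated $E\subset X$. By (E1$'$), and because members of
$\cI$ embed into $M$, there is $f\colon E\to M$ with $I(f)\le1$. Apply
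Proposition \ref{extend} to $f$ and the inclusion.
\end{proof}

\subsection{The limit: stable homogeneity and uniqueness}

Consider the following property of a separable structure $N$.
\begin{itemize}
\item[$(*)$] For every tuple $\bar a$ in $N$, embedding
$\phi\colon\gen{\bar a}\to F$ with $F\in\cC$, and $\eps>0$, there is an
embedding $\eta\colon F\to N$ with $d(\eta\phi(\bar a),\bar a)<\eps$.
\end{itemize}
Proposition \ref{extend} with $\delta=0$ shows that $M$ satisfies $(*)$. So does
any limit $N$ of $\cC$: embed $F$ into $N$, and correct by an automorphism.

\begin{proposition}\label{baire}
If $N$ satisfies $(*)$, then the isomorphisms are dense in $\Emb(N,M)$.
\end{proposition}

\begin{proof}
For $y\in M$ and $t>0$, the set
\[
U_{y,t}=\{\theta\in\Emb(N,M):\operatorname{dist}(y,\theta(N))<t\}
\]
is open. To see that it is dense, fix $\theta\in\Emb(N,M)$, a tuple $\bar a$ in
$N$, and $0<\eps<t$. Put $F=\gen{\theta(\bar a),y}\subset M$. By $(*)$ there is
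an embedding $\eta\colon F\to N$ with $d(\eta\theta(\bar a),\bar a)<\eps$. By
Proposition \ref{extend} there is an embedding $\theta'\colon N\to M$ such that
$\theta'\eta$ is within $\eps$ of the inclusion of $F$. Then
$d(\theta'\eta(y),y)<\eps$, so $\theta'\in U_{y,t}$. Moreover
\[
d(\theta'(\bar a),\theta(\bar a))\le
d(\theta'(\bar a),\theta'\eta\theta(\bar a))
+d(\theta'\eta\theta(\bar a),\theta(\bar a))<2\eps .
\]
Let $y$ range over a countable dense set and $t$ over the positive rationals. By
Baire's theorem, the embeddings with dense range form a dense set. They are
surjective because $N$ is complete.
\end{proof}

Since $\Emb(N,M)\neq\emptyset$ by Corollary \ref{universal}, every limit of
$\cC$ is isomorphic to $M$.

Stable homogeneity follows as well. Let $\phi,f\colon E\to M$ satisfy
$I(\phi),I(f)<\delta$. The set
\[
\{\theta\in\Emb(M,M):d(\theta\phi,f)<\varpi(\delta)\}
\]
is open by (A2). It is nonempty by Proposition \ref{extend}, since $\varpi$ is
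strictly increasing. By Proposition \ref{baire} it contains an automorphism.

\subsection{The Fra\"{\i}ss\'{e} class}\label{S:class}

We now know that $M$ is approximately ultrahomogeneous with age $\cC$, and the
properties of $\cC$ can be read off from $M$. The class is hereditary by (A1).
Any two of its members embed into $M$, and so into a finitely generated
substructure of $M$. If they have a common finitely generated substructure, an
automorphism moves its two images arbitrarily close together. This gives joint
embedding and near amalgamation.

Every element of $\cC_n$ is represented by a tuple in $M^n$. Since any joint
embedding can be realized inside $M$, homogeneity gives
\[
d_{\cC}(\bar a,\bar b)=\inf_{\alpha\in\Aut(M)}d(\alpha(\bar a),\bar b)
\qquad(\bar a,\bar b\in M^n).
\]
Hence $\cC_n$ is separable. If $d_{\cC}(\bar a_k,\bar a_{k+1})<2^{-k}$ for all
$k$, we can move the tuples successively by automorphisms so that
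$d(\bar a_k,\bar a_{k+1})<2^{-k}$. They then converge in $M^n$, so $\cC_n$ is
complete. This proves (2)$\Rightarrow$(1) in Theorem \ref{main}, together with
uniqueness and universality.

\subsection{The converse}

Assume (1), (B1) and (B2). Write $M$ as the closure of an increasing union of
structures $A_n\in\cI$. Injectivity gives retractions $r_n\colon M\to A_n$, which
converge pointwise to the identity. Each $E\in\cC$ may be regarded as a
substructure of $M$, and (B2) applied to the maps $r_n|_E$ gives (E1).

Let $\phi\colon E\to X$ and $f\colon E\to B$ be as in (E2). By injectivity of $B$
we may replace $X$ by a finitely generated substructure containing $\phi(E)$. We
may then assume that $E$ and $X$ lie in $M$, and extend $f$ to
$u\colon M\to B$. For each $t>\delta$ there is $\alpha_t\in\Aut(M)$ such that
$\alpha_t\phi$ is within $\varpi(t)$ of the inclusion of $E$. Thus
$h_t=u\alpha_t|_X$ satisfies $d(h_t\phi,f)<\varpi(t)$. The space
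$(\Hom(X,B),d)$ is complete, hence compact by (B1). A cluster point $h$ of $h_t$
as $t\downarrow\delta$ satisfies $d(h\phi,f)\le\varpi(\delta+)$. This completes
the proof of Theorem \ref{main}.\qed

\begin{remark}\label{counter}
Right continuity is not mentioned in \cite[Theorem 2.8]{Lu}. It holds in all the
examples there, and the converse fails without it. Let $\cA$ be the class of
vector spaces over $\mathbb{F}_2$ with the $\{0,1\}$-valued metric, and let $\cI$
consist of the spaces $\mathbb{F}_2^n$. Put $\varpi(t)=t/2$ for $t\le1$ and
$\varpi(t)=t$ for $t>1$. Then (1) holds, with $M$ of countably infinite
dimension. But (E2) fails for $\delta=1$, $\phi=0$ and $f=\id_{\mathbb{F}_2}$.
\end{remark}

\subsection{Basic tuples}\label{S:basic}

It remains to check that (A2) holds in the setting of \cite[\S 2.2]{Lu}. There,
each $Z\in\cC$ has a generating \emph{basic} tuple $\bar b$ and a function
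$\rho$, with $\rho(t)\to0$ as $t\to0$, that satisfy the following. If
$p,q\colon Z\to Y$ are morphisms and $d(p(\bar b),q(\bar b))\le t$ with $t$
small, then $d(hp,q)\le\rho(t)$ for some morphism
$h\colon\gen{p(\bar b)}\to Y$.

\begin{lemma}
This hypothesis and \textup{(A1)} imply \textup{(A2)}.
\end{lemma}

\begin{proof}
Let $f_k\colon\gen{\bar a}\to Y$ converge pointwise to $f$. Let $W$ be the
inductive limit of the powers $Y^k$ under the embeddings that repeat the last
coordinate. Its $k$-th coordinate maps $\pi_k\colon W\to Y$ converge pointwise to
a morphism $\pi$. The maps $(f,\ldots,f)$ and $(f_1,\ldots,f_k)$ converge
pointwise to morphisms $v,w\colon\gen{\bar a}\to W$, and
\[
\pi_kv=f,\qquad\pi_kw=f_k,\qquad\pi v=\pi w=f .
\]
Apply the hypothesis to $\pi$ and $\pi_k$ on $Z=\gen{v(\bar a),w(\bar a)}$. For
large $k$ it gives morphisms $h_k$ with $\eps_k=d(h_k\pi|_Z,\pi_k|_Z)\to0$.
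Composing with $v$ and with $w$ shows that both $f$ and $f_k$ are within
$\eps_k$ of $h_kf$. So $d(f_k,f)\le2\eps_k$.
\end{proof}

\section{Retracts and universal morphisms}\label{S:universal}

We again assume (A1)--(A3) and that $\cA$ has enough injectives. Universal
operators and projections on the Gurarij space were constructed in
\cite{GK,Ku,CGK}. They were generalized in \cite[Sections 4 and 5]{Lu} by means
of new Fra\"{\i}ss\'{e} classes whose objects are morphisms. Here they appear as
the first projection of a tower. The starting point is akin to Wojtaszczyk's
observation, recorded in \cite{GK2}, that the projection
$V\oplus_\infty R\to R$ is universal for operators into $R$ when $V$ is a
universal Banach space.

\subsection{Towers over a structure}

Fix a separable structure $R$. By (E1$'$) and (A3) it admits a morphism into each
member of $\cI$, so the proof of Lemma \ref{tower} gives a dense tower with
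$A_0=R$. Denote its limit by $M_R$, and put $\Omega=r_0\colon M_R\to R$. For
$n\ge1$ we have $A_n=R\times C_n$, where
$C_n=B_0\times\cdots\times B_{n-1}\in\cI$.

\begin{proposition}\label{relative}
Let $E\in\cC$, let $X$ be separable, and let $s\colon X\to R$,
$\phi\colon E\to X$ and $f\colon E\to M_R$ be morphisms with
$I(\phi),I(f)\le\delta$. If $c>\max\{\varpi(\delta),d(s\phi,\Omega f)\}$, then
there is an embedding $\theta\colon X\to M_R$ with $\Omega\theta=s$ and
$d(\theta\phi,f)<c$. When $X=M_R$ and $s=\Omega$, one can take $\theta$ to be an
automorphism.
\end{proposition}

\begin{proof}
In the proof of Lemma \ref{step}, take $s$ as the $R$-component of $h$, and
obtain its $C_n$-component from (E2). The estimates hold with the displayed
maximum in place of $\varpi(\delta)$, and $\Omega\theta=s$. In the proof of
Proposition \ref{extend} we can therefore keep $\Omega\theta_k=s$ for all $k$;
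the second term of the maximum vanishes after the first step. The limit is the
required embedding.

For the last assertion, run the proof of Proposition \ref{baire} in the closed
set $P=\{\theta\in\Emb(M_R,M_R):\Omega\theta=\Omega\}$. Given $\theta\in P$, the
first assertion supplies $\eta$ with $\Omega\eta=\Omega|_F$, and then
$\theta'\in P$. So the automorphisms are dense in $P$. One of them lies in the
nonempty open subset defined by $d(\theta\phi,f)<c$.
\end{proof}

\subsection{The generic morphism}

As in \cite{Lu}, call $R$ \emph{approximately injective} if, for finitely
generated $E\subset B\in\cI$, every morphism $E\to R$ is a pointwise limit of
restrictions of morphisms $B\to R$. The structure $M$ has this property, as one
sees by composing with $r_n$ and using injectivity of $A_n$. Hence so do its
retracts.

\begin{theorem}\label{rota}
If $R$ is separable and approximately injective, then $M_R$ is isomorphic to $M$.
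The resulting morphism $\Omega\colon M\to R$ has the following properties.
\begin{enumerate}
\item Every morphism $s\colon X\to R$ with $X$ separable equals $\Omega\theta$
for some embedding $\theta\colon X\to M$. In particular $R$ is isomorphic to a
retract of $M$.
\item The orbit $\{\Omega\alpha:\alpha\in\Aut(M)\}$ is a dense $G_\delta$ subset
of $\Hom(M,R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We verify $(*)$ for $M_R$. Let $E=\gen{\bar a}\subset M_R$, let
$\phi\colon E\to F$ be an embedding with $F\in\cC$, and let $\eps>0$. By (E1)
there are a finitely generated $E'\subset B\in\cI$ and morphisms
$\gamma\colon E\to E'$ and $\kappa\colon E'\to E$ with
$d(\kappa\gamma,\id)<\eps/2$. By approximate injectivity and (A2), there is
$v\colon B\to R$ within $\eps/2$ of $\Omega\kappa$ on $E'$. Choose
$\gamma'\colon F\to B$ with $\gamma'\phi=\gamma$. Then $s=v\gamma'$ satisfies
$d(s\phi,\Omega|_E)<\eps$, and Proposition \ref{relative} gives the embedding
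required in $(*)$. By Proposition \ref{baire}, $M_R\cong M$.

(1) Take a finitely generated $E\subset X$ and $\psi\colon X\to B\in\cI$ with
$I(\psi|_E)\le1$. Choose $n\ge1$ with $B_n=B$, and a morphism
$k\colon B\to C_n$. Apply Proposition \ref{relative} to the inclusion of $E$ and
to $f=(s,k\psi,\psi)|_E\colon E\to A_{n+1}$. The last claim is the case
$s=\id_R$.

(2) The orbit is dense by (1), since $\Aut(M)$ is dense in $\Emb(M,M)$. Let
$E\subset M$ be finitely generated, and suppose that $\beta,\beta_0\in\Aut(M)$
satisfy $d(\Omega\beta|_E,\Omega\beta_0|_E)<\eps$. Proposition \ref{relative}
gives $\alpha\in\Aut(M)$ with $\Omega\alpha\beta=\Omega\beta$ and
$d(\alpha\beta|_E,\beta_0|_E)<\eps$. In view of (A2), the continuous map
$\beta\mapsto\Omega\beta$ is therefore open from the Polish group $\Aut(M)$ onto
the orbit. By Sierpi\'{n}ski's theorem, a separable metrizable space that is a
continuous open image of a Polish space is Polish \cite[Theorem 8.19]{Ke}. So
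the orbit is Polish, and hence $G_\delta$.
\end{proof}

Take $R=M$, and let $T\colon X\to Y$ be a morphism between separable structures.
Choose an embedding $\theta_1\colon Y\to M$ and apply (1) to $\theta_1T$. This
gives an embedding $\theta_0\colon X\to M$ with $\Omega\theta_0=\theta_1T$. Thus
$\Omega\colon M\to M$ is universal in the sense of Rota \cite{Ro}.

\section{Examples}\label{S:examples}

Linear structures are viewed as metric structures through their unit balls, as in
\cite[Sections 6 and 8]{Lu}. In each case below, (A2) holds because a linear map
on a finite-dimensional space is controlled, in norm and in completely bounded
norm, by its values on a basis.

\subsection{Banach spaces and exact operator spaces}

For Banach spaces let $\cI$ consist of the spaces $\ell^\infty_n$. A finite net
in the dual ball gives (E1). If $I(\phi)\le\delta<1$, then
$(1-\delta)f\phi^{-1}$ is a contraction on $\phi(E)$. Extending it by the
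Hahn--Banach theorem gives (E2) with $\varpi(\delta)=\delta$; for $\delta\ge1$
take $h=0$. The limit is the Gurarij space.

For exact operator spaces let $\cI$ consist of the finite $\infty$-sums of matrix
algebras. Now (E1) expresses exactness, and (E2) follows in the same way from the
Arveson--Wittstock extension theorem. The limit is Oikhberg's noncommutative
Gurarij space \cite{Oi}. The failure of this class to be closed under infinite
products causes no difficulty.

In both cases the kernel of $\Omega\colon M_R\to R$ is isomorphic to $M$. Indeed,
the retractions $r_n$ preserve the kernel, which is therefore the limit of the
tower $C_1\subset C_2\subset\cdots$. Its coordinates are the restrictions of the
$p_n$. They are dense because every morphism from the kernel into a member of
$\cI$ extends to $M_R$.

\subsection{Function systems and exact operator systems}

Take the same families $\cI$, with their units and with unital morphisms. These
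classes have enough injectives with $\varpi(\delta)=2\delta$
\cite[\S\S 6.3 and 8.2]{Lu}. The limits are the systems associated with the
Poulsen simplex and with its noncommutative analog, and Theorem \ref{rota}
provides their universal unital (completely) positive maps. The argument just
given shows that the preimage of the scalars under $\Omega$ is again isomorphic
to the limit.

\end{document}
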